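# A Proof of the Quartic Velocity–Force Law in a Mean-Field Glassy Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle pulled by a force $F$ through an infinite-dimensional random potential is a basic model of a driven glass. For an exponential correlator at zero temperature, Thalmann proposed that its stationary velocity is $v\sim F^4$, on the basis of a self-similarity hypothesis and numerical integration. We prove this law from the stationary mean-field equations, with no scaling, monotonicity or fluctuation-dissipation ansatz. Moving solutions exist for every $F>0$, and all of them have a velocity within constant factors of $\min(F,F^4)$. At small force, the energy exceeds its threshold by an amount of order $F^2$, and the relaxation time is of order $F^{-3}$. We also establish the scaling functions, several exact amplitude ratios and an explicit lower bound on the excess energy. The main tool is a sum rule that writes the excess energy as a sum of squares.

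## I. Introduction

A mean-field glass left to itself ages [1]. A weak drive is expected to replace aging by a stationary state, whose relaxation time diverges as the drive is removed [2,3]. The exponent of this divergence is hard to obtain. The equations for the slow motion are invariant under a change of the unit of time, so the time scale is fixed only by a weak coupling to much faster motion.

For a particle in a random potential, aging was studied in [4,5]. Horner [2] analysed the driven state at positive temperature by matching asymptotic regimes, and found power-law creep. Thalmann [6,7] considered zero temperature and an exponential correlator, and predicted $v\sim F^4$. His argument assumes a self-similar distribution of the velocity over the eigenmodes of the hessian, with an amplitude borrowed from the aging regime. He notes that other laws are not excluded, and his numerical slopes are $3.73$ and $3.82$.

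Rigorous work on equations of this type covers the response equation with a prescribed correlation [8], high temperatures [9], and the energy reached by pure spherical spin glasses in the low-temperature limit [10]. For the driven particle, we know of no earlier proof that a stationary solution exists, nor of any proof of a creep exponent.

Both are given here. Section II states the result, and Section III derives the sum rule. Section IV deduces from it that the slow motion is a diffusion with a single time scale. Section V obtains the exponents. The appendices contain the energy balance, a limiting argument and the existence proof.

The sum rule is inspired by the algorithmic threshold of spherical spin glasses and by its description in terms of orthogonal increments [11–13]. Sellke [10] applied that threshold to Langevin dynamics. Here we keep the remainder in the corresponding inequality, and bound it from below at its true order.

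## II. Mean-field equations and the Thalmann prediction

The model is

$$\dot{\mathbf x}=-\nabla V(\mathbf x)+\sqrt N F\,\mathbf e_1,\qquad \overline{V(\mathbf x)V(\mathbf x')}=N e^{-\|\mathbf x-\mathbf x'\|^2/N},$$

where $V$ is a centred gaussian field and $N\to\infty$ is taken first. In a stationary state, let $v$ be the velocity, $R(t)$ the response and $B(t)$ the mean square displacement of a transverse coordinate. Put

$$d(t)=B(t)+v^2t^2,\qquad W(t)=e^{-d(t)}=\int e^{i\omega t}p(\omega)\,d\omega,$$

$$\Sigma=4WR,\qquad \mu=\int_0^\infty\Sigma\,dt,\qquad \mathcal S=4-\mu .$$

The energy per dimension is $\mathcal E=-\mu/2=-2+\mathcal S/2$ [7].

A transverse coordinate obeys $\dot x(t)+\int_0^\infty\Sigma(s)[x(t)-x(t-s)]\,ds=\xi(t)$, where $\xi$ is gaussian with covariance $2W$. Writing a hat for the Laplace transform, the stationary equations of [2,7] at zero temperature are therefore

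$$R'(t)=-\mu R(t)+\int_0^t\Sigma(s)R(t-s)\,ds,\qquad R(0)=1, \tag{2.1}$$

$$B(t)=4\int(1-\cos\omega t)\,|\hat R(i\omega)|^2p(\omega)\,d\omega, \tag{2.2}$$

$$v=mF,\qquad \frac1m=1+\int_0^\infty t\,\Sigma(t)\,dt. \tag{2.3}$$

A *stationary state* means any solution of (2.1)–(2.3) with $v>0$, finite integrals, and $p$ a probability density. A particle placed at rest in a local minimum of the tilted potential (see [14]) is not considered.

We define the relaxation time $t_b$ as the first positive time at which $d=1$. The transverse velocity correlation is $K=B''/2$. The diffusion constant is $D=\lim_{t\to\infty}B(t)/2t$, and the velocity correlation time is $t_c=D/K(0)$.

Thalmann predicted $v\sim F^4$, $\mathcal S\sim F^2$, $t_b\sim F^{-3}$, and an intermediate time of order $F^{-2}$. A linear scaling function for $B$ and an effective temperature equal to one were derived in [5,7] from a two-temperature ansatz. In what follows, $\asymp$ means equality up to factors bounded above and below by positive absolute constants.

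**Theorem.** *A stationary state exists for every $F>0$, and every stationary state satisfies*

$$v\asymp\min(F,F^4). \tag{2.4}$$

*As $F\to0$, uniformly over stationary states,*

$$\mathcal S\asymp F^2,\qquad t_b\asymp F^{-3},\qquad \liminf\frac{\mathcal E+2}{F^2}\ge\frac14, \tag{2.5}$$

$$B(xt_b)\to x,\qquad \int_0^{xt_b}R\,dt\to\frac{1+x}2\qquad\text{for each }x>0, \tag{2.6}$$

$$\frac{vt_b}F\to\frac12,\qquad \frac{DF}{v}\to1,\qquad F^2t_c\to1. \tag{2.7}$$

We shall use some elementary properties, proved in Appendix A. The function $M(z)=z\hat R(z)$ is continuous, bounded and bounded away from zero on $\operatorname{Re}z\ge0$, with $M(0)=m$. The response satisfies

$$0<R\le1,\qquad \int_t^{t+T}R\le\int_0^TR. \tag{2.8}$$

The mean square speed $w=v^2+K(0)$ obeys the energy balance

$$w=Fv,\qquad d(t)\le wt^2. \tag{2.9}$$

Finally, a state above threshold cannot be too slow:

$$\mathcal S^{5/2}\le Cw\qquad\text{if }\mathcal S>0. \tag{2.10}$$

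The constants $c,C$ are absolute unless stated otherwise.

## III. Geometrical description of the trajectory

### A. Causal kernels

We recall some classical facts [15]. An analytic function on $\operatorname{Re}z>0$ is *outer* if the logarithm of its modulus is the Poisson integral of its boundary values.

- An even boundary modulus whose logarithm is integrable against $d\omega/(1+\omega^2)$ determines one outer function that is positive on the real axis.
- Products and quotients of outer functions are outer. So is any non-zero analytic function with non-negative real part.
- If the boundary modulus is square integrable, the outer function is the Laplace transform of a function whose right translates span $L^2(0,\infty)$ (Beurling–Lax).

At zero temperature $\log p$ need not be integrable in this sense. We therefore introduce, for $0<\varepsilon\le1$, the auxiliary functions $d_\varepsilon=d+\varepsilon|t|$ and $W_\varepsilon=e^{-d_\varepsilon}$. Let $p_\varepsilon$ be the spectral density of $W_\varepsilon$. It is the convolution of $p$ with a Cauchy density, so its logarithm is integrable.

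Let $\hat a$ and $\beta$ be the outer functions with

$$|\hat a(i\omega)|^2=2\pi p_\varepsilon(\omega),\qquad |\beta(i\omega)|^2=8\pi|M(i\omega)|^2p(\omega)+2\varepsilon, \tag{3.1}$$

and put $\hat g(z)=\beta(z)/z$. The kernels $a$ and $g$ are real and vanish at negative times. Since $\beta$ is bounded, $ge^{-zt}\in L^2$ for all $z>0$. Plancherel's formula and (2.2) give

$$W_\varepsilon(t)=\int a(u)a(u+t)\,du,\qquad d_\varepsilon(t)=v^2t^2+\frac12\int[g(u+t)-g(u)]^2du. \tag{3.2}$$

Set $\Lambda(t)=\int_{-\infty}^tg^2$. This tends to infinity, because the last integral in (3.2) is at least $2\varepsilon|t|$. Appendix B shows that

$$\mathcal S_\varepsilon:=4-2\int_0^\infty ag\,dt\ \longrightarrow\ \mathcal S\qquad(\varepsilon\to0). \tag{3.3}$$

### B. Projection on the past

Consider the curve

$$X_t=\Big(u\mapsto\frac{g(t-u)-g(-u)}{\sqrt2},\ vt\Big)\in L^2(\mathbb R)\oplus\mathbb R ,$$

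for which $|X_t-X_s|^2=d_\varepsilon(t-s)$. Let $Z_t$ be the projection of $X_t$ on $\mathcal H=L^2(-\infty,0)\oplus\mathbb R$. Then $Z_s=X_s$ for $s\le0$, and $|X_t-Z_t|^2=\Lambda(t)/2$.

The gaussian kernel on $\mathcal H$ is positive definite. Its reproducing kernel space is spanned by unit vectors $\varphi(Z)$ with $\langle\varphi(Z),\varphi(Z')\rangle=e^{-|Z-Z'|^2}$. Let $\mathcal K$ be the closed span of the $\varphi(X_s)$ with $s\le0$. Denote by $n_t$ the component of $\varphi(Z_t)$ orthogonal to $\mathcal K$, and put

$$\delta(t)=|n_t|^2\in[0,1].$$

By (3.2) and the Beurling–Lax theorem, the map $\varphi(X_s)\mapsto a(s-\cdot)$ identifies $\mathcal K$ with $L^2(-\infty,0)$. For $s\le0$,

$$e^{-\Lambda(t)/2}\langle\varphi(Z_t),\varphi(X_s)\rangle=W_\varepsilon(t-s)=\int a(t-u)a(s-u)\,du .$$

The projection of $e^{-\Lambda(t)/2}\varphi(Z_t)$ on $\mathcal K$ thus corresponds to $a(t-u)$ restricted to $u<0$. Taking scalar products of two such vectors,

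$$\int_0^\infty a(t+u)a(t'+u)\,du=e^{-[\Lambda(t)+\Lambda(t')]/2}\Big[e^{-|Z_t-Z_{t'}|^2}-\langle n_t,n_{t'}\rangle\Big]. \tag{3.4}$$

In particular, $\int_t^\infty a^2=e^{-\Lambda(t)}[1-\delta(t)]$.

### C. The sum rule

Put $a_0=ge^{-\Lambda/2}$, so that $\int_t^\infty a_0^2=e^{-\Lambda(t)}$. Integration by parts gives

$$\int a^2e^{\Lambda/2}dt=2-\frac12\int\delta\,e^{-\Lambda/2}d\Lambda .$$

We also have $\int a_0^2e^{\Lambda/2}=2$ and $\int aa_0e^{\Lambda/2}=\int ag$. Combining these three integrals,

$$\boxed{\ \mathcal S_\varepsilon=\int_0^\infty e^{\Lambda/2}(a-a_0)^2\,dt+\frac12\int_0^\infty\delta\,e^{-\Lambda/2}\,d\Lambda\ } \tag{3.5}$$

Letting $\varepsilon\to0$ shows that $\mathcal S\ge0$: no stationary state lies below the threshold energy $-2$. Since $a$ and $a_0$ are unit vectors of $L^2$, we also obtain

$$\|a-a_0\|\le\sqrt{\mathcal S_\varepsilon},\qquad e^{-\Lambda(t)}\delta(t)=\int_t^\infty(a_0^2-a^2)\le2\sqrt{\mathcal S_\varepsilon}. \tag{3.6}$$

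### D. A lower bound on $\delta$

Let $P$ be a polynomial of degree two in finitely many linear coordinates of $\mathcal H$, and suppose that $P(X_s)=0$ for all $s\le0$. Then

$$P^2\le\delta(t)\Big[P^2+\tfrac12|\nabla P|^2+\tfrac18\|\nabla^2P\|_{\rm HS}^2\Big]\qquad\text{at }Z=Z_t. \tag{3.7}$$

To see this, put $U=Z-Z_t$ and $\psi(Z)=P(Z)e^{-|U|^2}$. The kernel has the expansion

$$e^{-|U-U'|^2}=e^{-|U|^2}e^{-|U'|^2}\sum_k\frac{2^k}{k!}\langle U,U'\rangle^k ,$$

which shows that $\psi$ lies in the reproducing kernel space, with squared norm equal to the bracket in (3.7). As $\psi$ vanishes on the past trajectory, it is orthogonal to $\mathcal K$. Hence $P(Z_t)=\langle\psi,n_t\rangle$, and (3.7) is the Cauchy–Schwarz inequality.

## IV. The slow relaxation

In Sections IV and V we consider an arbitrary sequence of stationary states with $v\to0$. This covers the limit $F\to0$, since $v\le F$.

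We first need rough bounds. Split the integral in (2.3) at $t=v^{-3/2}$. Use $\mu\le4$ on the first part and $\Sigma\le4e^{-v^2t^2}$ on the second. This gives $1/m\le Cv^{-3/2}$, and then, by (2.9) and (2.10),

$$w=v^2/m\le Cv^{1/2},\qquad \mathcal S\le Cv^{1/5},\qquad w^{-1/2}\le t_b\le1/v .$$

For each state, fix $\varepsilon\le v^3$ so small that $|\mathcal S_\varepsilon-\mathcal S|\le v^3$. With $\eta=v^{1/25}$, we have for small $v$

$$\mathcal S_\varepsilon\le\eta^4,\qquad d_\varepsilon\le\eta\ \text{ on }[0,1],\qquad d_\varepsilon\le2\ \text{ on }[0,t_b].$$

### A. The kernel $g$ is close to a step

For $0<\tau\le t_b$ define

$$L(s)=\frac{\Lambda(s)+\Lambda(s+\tau)}2,\qquad \rho_\tau(s)=|Z_{s+\tau}-Z_s|^2=v^2\tau^2+\frac12\int_s^\infty[g(u+\tau)-g(u)]^2du .$$

The function $\rho_\tau$ is non-increasing, and $g(s)g(s+\tau)=L'(s)+\rho_\tau'(s)$. Therefore

$$\int_s^\infty a_0(u)a_0(u+\tau)\,du=e^{-L(s)}[1-\rho_\tau(s)]+\int_s^\infty\rho_\tau\,e^{-L}dL .$$

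By (3.4) and (3.6), the left side differs from $e^{-L(s)-\rho_\tau(s)}$ by at most $4\eta^2$. Since $e^{-\rho}-1+\rho\le\rho^2/2$, we obtain for $s'>s$

$$\rho_\tau(s')\big[1-e^{-[L(s')-L(s)]}\big]\le\tfrac12\rho_\tau(s)^2+4e^{L(s)}\eta^2. \tag{4.1}$$

Suppose that $\Lambda(s)\le1$. The triangle inequality gives $\sqrt{\Lambda(s+\tau)}\le\sqrt{\Lambda(s)}+\sqrt{2d_\varepsilon(\tau)}\le3$, so $L(s)\le5$. With $C_0=4(8+4e^5)$ and $\eta$ small, (4.1) then yields

$$\rho_\tau(s)\le4\eta\quad\text{and}\quad\Lambda(s')=\Lambda(s)+C_0\eta\quad\Longrightarrow\quad\rho_\tau(s')\le\eta. \tag{4.2}$$

We now double $\tau$ repeatedly. For $\tau\le1$ we have $\rho_\tau(0)\le d_\varepsilon(\tau)\le\eta$. The triangle inequality and monotonicity give $\rho_{2\tau}(s)\le4\rho_\tau(s)$. After each doubling, (4.2) restores the bound $\eta$, at the price of increasing $\Lambda$ by $C_0\eta$. At most $\lceil\log_2(1/v)\rceil$ doublings are needed to reach $t_b$. There is thus a time $\sigma$ such that

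$$q:=\Lambda(\sigma)\le C_0\eta\lceil\log_2(1/v)\rceil\to0,\qquad \rho_\tau(\sigma)\le\eta\quad\text{for all }\tau\le t_b. \tag{4.3}$$

In particular $vt_b\to0$.

Rescale the kernel as $f(x)=\sqrt{t_b}\,g(\sigma+xt_b)$, and let $\bar f=\int_0^1f$. By (4.3), $\int_0^\infty[f(x+y)-f(x)]^2dx\le2\eta$ for $0\le y\le1$. Integrating over $y$ gives $\int_0^1(f-\bar f)^2\le2\eta$. Translating by unit steps then gives

$$\|f-\bar f\|_{L^2(j,j+1)}\le(j+1)\sqrt{2\eta},\qquad j=0,1,2,\dots \tag{4.4}$$

### B. The displacement

For every $x>0$, equation (3.2) reads

$$d_\varepsilon(xt_b)=\rho_{xt_b}(\sigma)+\tfrac12\|f(\cdot+x)-f\|^2_{L^2(-\infty,0)} .$$

The first term lies between $0$ and $\lceil x\rceil^2\eta$. The norm in the second differs from $(q+\int_0^xf^2)^{1/2}$ by at most $\sqrt q$. Taking $x=1$ fixes $\bar f^2$, and (4.4) then gives

$$\bar f^2\to2,\qquad d(xt_b)\to x,\qquad B(xt_b)\to x, \tag{4.5}$$

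locally uniformly in $x$.

The same formula controls the tail. By (4.4), $\int_j^{j+1}f^2\ge1$ whenever $j+1\le\eta^{-1/3}$. Hence

$$d(xt_b)\ge\tfrac14\min(x,v^{-1/75})-1\qquad\text{for }x\le v^{-1},$$

where we used $\varepsilon xt_b\le v$. More generally, $\varepsilon t\le v^2t^2\le d(t)$ for $t\ge1$, so $d\ge d_\varepsilon/2$ there. Half of the same lower bound therefore holds for all $x\ge1$. For $x\ge v^{-2}$ we also have $d(xt_b)\ge v^2x^2\ge x$. Together these bounds give $d(xt_b)\ge x^{1/150}/8-2$ for all $x\ge0$, and so

$$W(xt_b)\le C(1+x)^{-4}. \tag{4.6}$$

### C. The response

Since $W\ge1/e$ on $[0,t_b]$ and $\mu\le4$, we have $\int_0^{t_b}R\le e$. Let $\nu_v$ be the measure $\Sigma(t)dt$ written in the variable $x=t/t_b$. By (2.8) and (4.6), $\nu_v([j,j+1])\le C(1+j)^{-4}$.

Along a subsequence, $\nu_v$ therefore converges weakly, together with its first moment. It follows that

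$$G_v(s):=\frac1{t_bM(s/t_b)}=\frac1{t_b}+\int\frac{1-e^{-sx}}s\,\nu_v(dx)$$

converges to a function $G$, locally uniformly on $\operatorname{Re}s\ge0$.

By (4.5) and (4.6), the density $p_v(\omega)=p(\omega/t_b)/t_b$ tends uniformly to $1/[\pi(1+\omega^2)]$. Equation (2.2) becomes

$$B(xt_b)=\int\frac{1-\cos\omega x}{\omega^2}\,\lambda_v(\omega)\,d\omega,\qquad \lambda_v\,|G_v(i\omega)|^2=4p_v .$$

As $B(xt_b)\to|x|$, the continuity theorem for Lévy–Khinchin representations [16] shows that $\lambda_v\,d\omega\to d\omega/\pi$ vaguely. Hence $|G(i\omega)|^2=4/(1+\omega^2)$.

The function $sG(s)$ has non-negative real part, so $G$ is outer. It is also positive on the real axis, and therefore $G(s)=2/(1+s)$, whatever the subsequence. We conclude that

$$mt_b\to\frac12,\qquad \hat R(s/t_b)\to\frac12+\frac1{2s}. \tag{4.7}$$

The continuity theorem for Laplace transforms completes the proof of (2.6).

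From (2.2), $D=2m^2\int_0^\infty W\,dt$, so $D/m\to1$. From (2.9), $K(0)=F^2m(1-m)$, and $m\to0$. Together with (4.7), these relations prove (2.7).

## V. The velocity–force characteristic

The errors of Section IV are far from optimal. The sharp powers come from applying (3.7) to two particular polynomials.

Write a point of $\mathcal H$ as $Z=(h,\ell)$. For $z>0$ define

$$Y_z(Z)=\sqrt z\int_{-\infty}^0e^{zu}\big[\sqrt2\,h(u)+g(-u)\big]du .$$

This is an affine function with gradient of norm one. On the past trajectory it is a pure exponential:

$$Y_z(X_s)=\sqrt z\,\hat g(z)\,e^{zs},\qquad s\le0. \tag{5.1}$$

At $t=\sigma+xt_b$ and $z=n/t_b$, its value is

$$Y_z(Z_t)=\frac{f_n(x)}{\sqrt n},\qquad f_n(x)=\int_0^\infty ne^{-ny}f(x+y)\,dy. \tag{5.2}$$

### A. The energy cost of the drift

Fix $n>0$ and $x_1>0$, and take $z=n/t_b$. With $s_0=\partial_z\log[\sqrt z\,\hat g(z)]$, equation (5.1) shows that

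$$P=(\ell+vs_0)\,Y_z-v\,\partial_zY_z$$

vanishes on the past trajectory.

Put $\theta=vt_b$ and $\kappa=v(t+s_0+1/2z)$. Then $\kappa=\theta(x-x_0)$ for some $x_0$ independent of $x$. By (4.4) and (5.2), uniformly for $0\le x\le x_1$,

$$Y_z=\frac{\bar f}{\sqrt n}+o(1),\qquad z\,\partial_zY_z=-\frac{\bar f}{2\sqrt n}+o(1).$$

Since $|\nabla\partial_zY_z|=O(1/z)$ and $\theta\to0$, we find at $Z_t$

$$P^2=\frac2n\kappa^2+o(\kappa^2+\theta^2),\qquad|\nabla P|^2=\frac2n+o(1)+O(\kappa^2),\qquad\|\nabla^2P\|^2_{\rm HS}=2 .$$

On $[0,x_1]$, the measure $\frac12e^{-\Lambda/2}d\Lambda$ tends to $e^{-x}dx$ in total variation. If $\theta x_0$ stayed away from zero along a subsequence, (3.7) would bound $\delta$ from below on this interval. By (3.5), this would contradict $\mathcal S_\varepsilon\to0$. Thus $\kappa=o(1)$, and (3.7) gives

$$\delta\ge\frac{2\kappa^2}{1+n/4}-o(\kappa^2+\theta^2).$$

Inserting this in the sum rule,

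$$\liminf\frac{\mathcal S_\varepsilon}{\theta^2}\ge\frac2{1+n/4}\,\min_{x_0}\int_0^{x_1}(x-x_0)^2e^{-x}dx .$$

The right side tends to $2$ as $n\to0$ and $x_1\to\infty$. Since $\theta\ge v$, our choice of $\varepsilon$ now implies $\mathcal S/\mathcal S_\varepsilon\to1$. By (4.7), $\theta/F\to1/2$. Hence

$$\liminf\ \mathcal S/F^2\ge\tfrac12. \tag{5.3}$$

### B. The energy cost of a finite speed

The identity $(e^{zs})^2=e^{2zs}$ provides a second polynomial that vanishes on the past:

$$P=Y_z^2-kY_{2z},\qquad k=\sqrt{\frac2z}\ \frac{\beta(z)^2}{\beta(2z)} .$$

Because $\beta$ is outer,

$$\log\frac{\beta(z)^2}{\beta(2z)}=\int\log|\beta(i\omega)|\ \frac{6z^3\,d\omega}{\pi(z^2+\omega^2)(4z^2+\omega^2)} .$$

The weight is a probability density, bounded by $3/(2\pi z)$. Jensen's inequality, (3.1) and $K(0)=2\int|M|^2p\le w$ give

$$k^2\le\frac{12w}{z^2}+\frac{4\varepsilon}z. \tag{5.4}$$

Let $z=n/t_b$, now with any $n\ge1$. By (4.4) and Minkowski's inequality, $\|f_n-\bar f\|_{L^2(0,1)}\le C\sqrt\eta$ uniformly in $n$. So $|f|$, $|f_n|$ and $|f_{2n}|$ all lie in $[1,2]$ on a subset of $[0,1]$ of measure at least $1/2$. Since $d\Lambda=f^2dx$ and $\Lambda\le3$ there, the sum rule provides a point of this subset at which $\delta\le C\mathcal S$.

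At that point,

$$Y_z^2\ge\frac1n,\qquad |Y_{2z}|\le\frac2{\sqrt n},\qquad|\nabla P|\le4+k,\qquad\|\nabla^2P\|_{\rm HS}=2 .$$

Inequality (3.7) therefore gives

$$\frac1n\le\frac{2k}{\sqrt n}+C_1\sqrt{\mathcal S}\,(1+k),$$

with $C_1$ independent of $n$.

Choose $n=1/(2C_1\sqrt{\mathcal S})$, which exceeds one for small $v$. Then $1/(2n)\le3k/\sqrt n$, so $k^2\ge1/(36n)$. Comparing with (5.4), and using $\varepsilon t_b\to0$, we obtain $n\le Cwt_b^2$. In other words,

$$w\,t_b^2\sqrt{\mathcal S}\ge c. \tag{5.5}$$

### C. The exponents

By (2.9) and (4.7), $w=F^2m\asymp F^2/t_b$. Inequalities (2.10) and (5.5) become

$$c\,\frac{\mathcal S^{5/2}}{F^2}\le\frac1{t_b}\le CF^2\sqrt{\mathcal S}. \tag{5.6}$$

The two ends of (5.6) give $\mathcal S\le CF^2$, and (5.3) is the reverse inequality. Substituting back,

$$\mathcal S\asymp F^2,\qquad t_b\asymp F^{-3},\qquad v=mF\asymp F^4 .$$

The sequence of states was arbitrary, so these bounds hold for all states with $v$ below an absolute constant $v_1$. For $v\ge v_1$, equation (2.3) and $\Sigma\le4e^{-v^2t^2}$ give $v\le F\le(1+2/v_1^2)\,v$. This proves (2.4) and (2.5). Existence is proved in Appendix C.

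## VI. Conclusion

The law $v\sim F^4$ holds for every moving solution of the stationary mean-field equations. It follows from the energy balance and three inequalities:

- Unstable directions impose a minimal speed, by (2.10).
- The drift costs energy, by (5.3).
- A diffusion carried out at finite speed also costs energy, by (5.5).

The two-temperature picture comes out of the analysis instead of being assumed. Equation (2.6) describes an elastic response equal to $1/2$, followed by a fluctuation-dissipation relation at effective temperature one.

Some questions remain open. We have not shown that $v/F^4$ has a limit, that the stationary state is unique, or that it is reached after a quench. The cross-over time $F^{-3}$ from aging to stationarity proposed in [7] is therefore not proved here. Our time $t_c$ has the order predicted for the intermediate time of [6,7], but it is defined from the velocity correlation rather than from the response. Finally, the proof is specific to zero temperature and to the exponential correlator, and does not establish Horner's exponents at positive temperature.

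## Appendix A: The energy balance and the minimal speed

**The response.** The function $H=e^{\mu t}R$ solves $H'=4(WH)*H$ with $H(0)=1$, and so is positive. Put $\Gamma(t)=\int_t^\infty\Sigma$. Integrating (2.1) gives $R+\Gamma*R=1$. Hence $R\le1$, and

$$\frac1{\hat R(z)}=z+\int_0^\infty(1-e^{-zt})\,\Sigma(t)\,dt,\qquad M=\frac1{1+\hat\Gamma}. \tag{A1}$$

The first expression has positive real part for $\operatorname{Re}z\ge0$, $z\ne0$. Moreover $M(0)=m$ and $M(\infty)=1$. This gives the stated bounds on $M$, and shows that $M$ is outer.

By (A1), $R$ is the occupation density of a subordinator with unit drift and jump density $\Sigma$ [16]. The strong Markov property at the first passage above $t$ gives the second part of (2.8).

**The energy balance.** Equation (2.2) shows that $B$ is twice continuously differentiable, with $K(t)=2\int\cos(\omega t)\,|M|^2p\,d\omega$. Thus $K\le K(0)$ and $d\le wt^2$. Using (A1),

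$$K(0)+\int_0^\infty\Gamma K=2\int p\,\operatorname{Re}M\,d\omega=-2\int_0^\infty RW'=\frac12\int_0^\infty\Sigma\,(B'+2v^2t).$$

The middle equality follows by inserting a factor $e^{-zt}$ and letting $z\downarrow0$, since $\omega\hat R(z+i\omega)$ is bounded. Integration by parts gives $\int\Gamma K=\frac12\int\Sigma B'$. Therefore $K(0)=v^2(1/m-1)$, which is $w=Fv$.

**Proof of (2.10).** For real $z>0$, put $r=\hat R(z)\le1/z$ and $y=r-1/2$. As $W\ge1-wt^2$, we have $\hat\Sigma\ge4r-4wr''$. Substituting in $1/r=z+4-\mathcal S-\hat\Sigma$ gives

$$wy''\ge\frac{\mathcal S}8+\frac{y^2}r\qquad\text{for }z\le\mathcal S/2 .$$

Since $r$ is completely monotone, it follows that for $0<h<z\le\mathcal S/2$,

$$y(z-h)\ge y(z)+\frac{h^2}{2w}\Big[\frac{\mathcal S}8+\frac{y(z)^2}{r(z)}\Big]. \tag{A2}$$

Suppose that $Q=\mathcal S^{5/2}/w\ge2048$. Taking $z=\mathcal S/2$ and $h=\mathcal S/8$ gives $y(3\mathcal S/8)\ge\sqrt{\mathcal S}$. This is immediate if $y(z)\ge0$. If $y(z)<0$, use $1/r\ge2$ and $\mathcal S/16+2y^2\ge|y|\sqrt{\mathcal S/2}$.

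Next, by (A2), a lower bound $y\ge y_0>0$ is doubled when $z$ decreases by $\sqrt{2w}+\sqrt{w/y_0}$. Starting from $y_0=\sqrt{\mathcal S}$, $j$ doublings need a total decrease of at most

$$j\sqrt{2w}+4\mathcal S/\sqrt Q\le j\sqrt{2w}+\mathcal S/8 .$$

With $j=\lfloor\mathcal S/(8\sqrt{2w})\rfloor$ we obtain $2^j\sqrt{\mathcal S}\le y(\mathcal S/8)\le8/\mathcal S$. Hence

$$\sqrt Q\le8\sqrt2\,\mathcal S^{1/4}\big[1+\log_2(8\mathcal S^{-3/2})\big],$$

which is bounded for $0<\mathcal S\le4$.

## Appendix B: The limit $\varepsilon\to0$

Here the state is fixed, and constants may depend on it. We have $p_\varepsilon\ge c\varepsilon/(1+\omega^2)$. Since $W\le e^{-v^2t^2}$, we also have $|p_\varepsilon-p|\le C\varepsilon$. The outer function $M_\varepsilon=\beta/(2\hat a)$ therefore satisfies

$$c\le|M_\varepsilon(i\omega)|^2=\frac{|M|^2p+\varepsilon/4\pi}{p_\varepsilon}\le C(1+\omega^2).$$

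The density $p$ is analytic, hence positive almost everywhere, so $|M_\varepsilon|\to|M|$ almost everywhere on the axis. Dominated convergence in the Poisson representation gives $M_\varepsilon(z)\to M(z)$ for $\operatorname{Re}z>0$, with $|M_\varepsilon(z)|\le C|1+z|$.

Let $\tilde W_\varepsilon(z)=\int_{\mathbb R}W_\varepsilon(t)e^{zt}dt$. Two integrations by parts give $|\tilde W_\varepsilon(z)|\le C|1+z|^{-2}$ on the strip $0\le\operatorname{Re}z\le2$, uniformly in $\varepsilon$. The lower bound on $p_\varepsilon$ gives $|1/\hat a(z)|\le C_\varepsilon|1+z|$.

Thus $\tilde W_\varepsilon/\hat a$ is uniformly square integrable on the vertical lines of this strip. Its value at $z=i\omega$ is $\overline{\hat a(i\omega)}$. By the Paley–Wiener theorem it equals $\int ae^{zt}dt$, and $ae^t\in L^2$. Plancherel's formula on the line $z=1+i\omega$, followed by dominated convergence, gives

$$\int_0^\infty ag\,dt=\frac1\pi\int\tilde W_\varepsilon(z)\frac{M_\varepsilon(z)}z\,d\omega\ \longrightarrow\ \frac1\pi\int\tilde W_0(z)\hat R(z)\,d\omega=2\int_0^\infty WR\,dt=\frac\mu2 .$$

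This is (3.3).

## Appendix C: Existence of a stationary state

Fix $F>0$ and $0<v_0<F$. Let $W$ be any continuous function with $0<W\le e^{-v_0^2t^2}$.

The Volterra equation $H'=4(WH)*H$, $H(0)=1$, has a unique solution. Comparison with the case $W=1$ gives $0<H\le e^{4t}$. The equation $\mu=4\int_0^\infty WHe^{-\mu t}dt$ has a unique positive root, because its right side decreases with $\mu$. Then $R=He^{-\mu t}$ solves (2.1), and Appendix A gives $0\le\Sigma\le4e^{-v_0^2t^2}$.

The functions $\Sigma$ obeying these last bounds form a weakly compact subset of $L^1$. On this set, $1+\hat\Gamma(i\omega)$ is jointly continuous in $\Sigma$ and $\omega\in[-\infty,\infty]$, and it never vanishes. Hence $|M(i\omega)|\le M_0$, with $M_0$ depending only on $v_0$.

Consider the pairs $(B,v)$ with $v\in[v_0,F]$ and

$$B(t)=\int\frac{1-\cos\omega t}{\omega^2}\,\lambda(d\omega),$$

where $\lambda$ is an even positive measure of mass at most $4M_0^2$. They form a convex set, compact for locally uniform convergence. For each pair, $W=e^{-B-v^2t^2}$ is the Fourier transform of a probability density $p$, by the Lévy–Khinchin formula. Construct $R$, $M$ and $m$ from $W$ as above, and map the pair to

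$$\lambda_{\rm new}=4|M|^2p\,d\omega,\qquad v_{\rm new}=\max(v_0,mF).$$

This map preserves the set. It is also continuous. Indeed, $H$ depends continuously on $W$ on bounded intervals. The gaussian bound on $W$ then gives convergence of $\mu$ and $m$, and pointwise convergence of $M$ and $p$. Scheffé's lemma gives convergence of $p$ in $L^1$.

The Schauder–Tychonoff theorem provides a fixed point. If it had $mF<v_0$, it would be a stationary state with velocity $v_0$ and force $v_0/m>F$. By (2.4), this is impossible once $v_0$ is chosen small enough. Hence $v=mF$, and the fixed point is a stationary state at force $F$.

## References

[1] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).

[2] H. Horner, *Drift, creep and pinning of a particle in a correlated random potential*, Z. Phys. B **100**, 243 (1996); cond-mat/9508049.

[3] L. Berthier, J.-L. Barrat and J. Kurchan, Phys. Rev. E **61**, 5464 (2000).

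[4] S. Franz and M. Mézard, Europhys. Lett. **26**, 209 (1994).

[5] L. F. Cugliandolo and P. Le Doussal, Phys. Rev. E **53**, 1525 (1996); cond-mat/9505112.

[6] F. Thalmann, *Geometrical approach for the mean-field dynamics of a particle in a short range correlated random potential*, cond-mat/0005161.

[7] F. Thalmann, *Aging and non-linear glassy dynamics in a mean-field model*, cond-mat/0005162.

[8] A. Guionnet and C. Mazza, *Long time behaviour of the solution to non-linear Kraichnan equations*, Probab. Theory Relat. Fields (2005).

[9] A. Dembo, A. Guionnet and C. Mazza, *Limiting dynamics for spherical models of spin glasses at high temperature*, J. Stat. Phys. (2007).

[10] M. Sellke, *The threshold energy of low temperature Langevin dynamics for pure spherical spin glasses*, arXiv:2305.07956.

[11] E. Subag, *Following the ground-states of full-RSB spherical spin glasses*, arXiv:1812.04588.

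[12] A. El Alaoui, A. Montanari and M. Sellke, *Optimization of mean-field spin glasses*, Ann. Probab. **49**, 2922 (2021).

[13] B. Huang and M. Sellke, *Tight Lipschitz hardness for optimizing mean field spin glasses*, arXiv:2110.07847. For a related martingale method, see B. Huang, M. Sellke and N. Sun, arXiv:2608.29416.

[14] Y. V. Fyodorov and P. Le Doussal, *Manifolds in high dimensional random landscape: complexity of stationary points and depinning*, arXiv:1908.09217.

[15] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem* (Academic Press, 1976); J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981).

[16] K. Sato, *Lévy Processes and Infinitely Divisible Distributions* (Cambridge University Press, 1999); J. Bertoin, *Lévy Processes* (Cambridge University Press, 1996).
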